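\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\begin{document}

\begin{center}
{\LARGE\bfseries Matroid Packing Games: The Core and the\\ Robust Nonexistence of Stable Sets\par}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In this paper, we study von Neumann--Morgenstern stable sets of matroid packing games and of cooperative games in general. We prove that for every sufficiently large $n$ there is a nonempty open set of $n$ player games, none of which has a stable set. All games in this set are totally balanced and have a core of full dimension. Thus stable sets do not exist for almost all games, their existence cannot be restored by a small perturbation, and a full dimensional core does not guarantee it. Such games occur among matroid packing games in which a player may own several elements, even for the graphic matroid of a path with parallel edges. When every player owns one element, we determine exactly when the core is a stable set.
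\end{abstract}
\begin{quote}
\small
\noindent\textbf{Keywords.} Cooperative game; matroid packing; core; stable set; generic existence.
\end{quote}

\section{Introduction}

The matroid packing game of Liu, Xiao, Chen and Fang~\cite{LXCF26} rewards a coalition with the largest number of disjoint bases that it can form. Those authors determine its core and its nucleolus, and they propose the study of further solution concepts. In this paper, we take up the oldest one, the stable set. We allow a player to own several elements, as Kalai and Zemel~\cite{KZ82} do for the arcs of a flow game.

For example, in a graphic matroid the players may be carriers, each owning some links of a network. In a partition matroid they hold stocks of complementary inputs, and a base is one unit of output. Up to scaling, the second example already yields every totally balanced game with positive rational values. These games are market games~\cite{SS69}, so existence questions for matroid packing games are also existence questions for markets.

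A stable set is a set of imputations that do not dominate each other and that together dominate all other imputations. Von Neumann and Morgenstern regarded a general existence theorem as essential to their theory~\cite[Section~4.6.3]{vNM44}. Stable sets exist for simple games~\cite{vNM44}, convex games~\cite{Sha71}, games with a large core~\cite{Shar82} and assignment games~\cite{NR13}. The games whose core is a stable set have been characterized in~\cite{GS24}. On the negative side, Lucas~\cite{Luc68,Luc69} found a ten player game without a stable set, and Lucas and Rabie~\cite{LR82} found such games with an empty core. See~\cite{Luc92} for a survey of the existence problem.

These examples do not tell whether nonexistence is a degenerate phenomenon. The core of Lucas's game has dimension five in a simplex of dimension nine, and his proof rests on exact equalities between coalition values. It leaves room for an existence theorem for almost all games, or for all games whose core has full dimension. To our knowledge, both possibilities have remained open. They matter for combinatorial games as well. The core and the nucleolus of many packing and covering games can be computed efficiently~\cite{DIN99,BB20,EE26,LXCF26,LXF26}, and an empty core is routinely repaired by relaxing the coalition values. One would like to know whether an arbitrarily small change of the values always produces a stable set.

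The main contribution of this paper is twofold. First, we rule out both possibilities. For every sufficiently large $n$, there is a nonempty open set of totally balanced $n$ player games with full dimensional cores and without stable sets (Theorem~\ref{thm:main}). Second, we place this result among matroid packing games. With several elements per player, it holds already for network strength games on a path (Corollary~\ref{cor:path}). With one element per player, we characterize the matroids for which the core is stable (Theorem~\ref{thm:core}).

The closest related work is that of Lucas~\cite{Luc69}. We borrow two of his ideas: pairs of players with complementary payoffs, and three regions that dominate each other cyclically. In his game, the three regions escape domination by the core because certain payoffs equal the most that the core can offer. This protection is lost as soon as the value of the grand coalition increases. Our construction replaces it by a strict inequality. Each region has a player, called its guard, who is paid out of savings that arise only far from the core. The guard therefore receives strictly more than the core can offer. We also give a criterion that excludes stable sets in nearby games without describing their domination relation in full.

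This paper is organized as follows. Section~2 gives the definitions. Section~3 treats core stability with one element per player. Section~4 proves the criterion, and Section~5 constructs a game that satisfies it. Section~6 derives the main results.

\section{Preliminaries and Definitions}

\subsection{Cooperative game}

A \emph{game} $\Gamma=(N,\gamma)$ has a set $N$ of $n$ players and a function $\gamma:2^N\to\mathbb R$ with $\gamma(\emptyset)=0$. We view it as a point of $\mathbb R^{2^n-1}$. Write $x(S)=\sum_{i\in S}x_i$, and let $\chi^S$ be the incidence vector of $S$. The set of \emph{imputations} and the \emph{core} are
\begin{align*}
X(\Gamma)&=\{x\in\mathbb R^N:x(N)=\gamma(N),\ x_i\geq\gamma(\{i\})\ \forall i\in N\},\\
\mathcal C(\Gamma)&=\{x\in X(\Gamma):x(S)\geq\gamma(S)\ \forall S\subseteq N\}.
\end{align*}
The core is \emph{full dimensional} if it has dimension $n-1$.

An imputation $x$ \emph{dominates} an imputation $y$ \emph{via} a nonempty coalition $S$ if
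\[
x(S)\leq\gamma(S)\qquad\text{and}\qquad x_i>y_i\quad\forall i\in S.
\]
This never happens for $S=N$. A set $V\subseteq X(\Gamma)$ is a \emph{stable set} if no member of $V$ dominates another, and every imputation outside $V$ is dominated by a member of $V$. A core imputation is undominated, so it belongs to every stable set. We write
\[
R(\Gamma)=\{x\in X(\Gamma):x\text{ is not dominated by any member of }\mathcal C(\Gamma)\}.
\]
Multiplying $\gamma$ by a positive number, or adding an additive function to it, transforms the imputations affinely and preserves the core and domination.

A game is \emph{totally balanced} if all its subgames have a nonempty core. Such games are superadditive and form a convex cone. This cone contains all convex games~\cite{Sha71}, so its interior is nonempty.

\subsection{Matroid packing game}

\begin{definition}
Let $\mathcal M$ be a matroid of positive rank whose ground set is partitioned into sets $E_i$, $i\in N$. In the associated \emph{matroid packing game}, $\gamma(S)$ is the maximum number of pairwise disjoint bases of $\mathcal M$ contained in $\bigcup_{i\in S}E_i$.
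\end{definition}

The game of~\cite{LXCF26} is the case $|E_i|=1$ for all $i$. For a graphic matroid we speak of a \emph{network strength game}, following~\cite{BB20}.

Consider a path with $r$ links, in which player $i$ owns $\mu_q(i)$ parallel edges on link $q$. A spanning tree uses one edge of each link. The network strength game is therefore
\[
\gamma_\mu(S)=\min_{1\leq q\leq r}\mu_q(S).
\]
The next lemma is essentially due to Kalai and Zemel~\cite{KZ82}.

\begin{lemma}\label{lem:KZ}
Let $\gamma$ be a rational totally balanced game with $\gamma(\{i\})>0$ for all $i$. Then a positive multiple of $\gamma$ equals $\gamma_\mu$ for some positive integer matrix $\mu$.
\end{lemma}

\begin{proof}
The function $\gamma$ is nonnegative and superadditive, hence monotone. For each nonempty $S$, take a rational core imputation of the subgame on $S$. Extend it to a vector $\mu_S$ by giving $\gamma(N)$ to every player outside $S$. Then $\mu_S(T)\geq\gamma(T)$ for all $T$, with equality for $T=S$. Thus $\gamma=\min_S\mu_S$, and it remains to clear denominators.
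\end{proof}

\section{Stability of the core with one element per player}

In this section, each player owns one element of a matroid $\mathcal M$ of rank $r\geq2$, and $\rho^*=\gamma(N)$. Fix disjoint bases $B_1,\ldots,B_{\rho^*}$. By~\cite[Theorem~1]{LXCF26}, the core consists of the imputations with $x(B)\geq1$ for all bases $B$. Every core imputation has $x(B_i)=1$ for all $i$ and vanishes outside $\bigcup_iB_i$.

If $x$ dominates $y$ via $S$, then $0<x(S)\leq\gamma(S)$. Hence one of the $\gamma(S)$ disjoint bases in $S$ has weight at most one, and $x$ also dominates $y$ via that base.

\begin{theorem}\label{thm:core}
The core is a stable set if and only if the nonloops of $\mathcal M$ form $r$ parallel classes of $\rho^*$ elements each.
\end{theorem}

\begin{proof}
Suppose that the nonloops have this form, and let $y$ be an imputation with $y(B)<1$ for some base $B$. Choose prices for the $r$ classes that sum to one and exceed $y$ on $B$. Paying each nonloop the price of its class gives a core imputation that dominates $y$.

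Conversely, suppose that the core is stable. If a core imputation $x$ dominates via a base $B$, then $B$ is a minimum weight base on which $x$ is positive. Hence $x$ is positive on all nonloops. If some nonloop $v$ were outside $\bigcup_iB_i$, the core would therefore dominate nothing, although it omits the imputation that gives everything to $v$. So the nonloops are exactly the elements of $\bigcup_iB_i$. This settles the case $\rho^*=1$.

Let $\rho^*\geq2$ and fix a nonloop $v$. Let $y$ give $\rho^*/(\rho^*r-1)>1/r$ to every other nonloop and zero to the remaining players. Some $B_i$ has $y(B_i)>1$, so $y$ is outside the core. Thus a core imputation $x$ dominates $y$ via a minimum weight base $B$. Put $L=\{u:u\text{ is a nonloop},\ x_u\leq1/r\}$. Since $B$ has minimum weight, $B\cap L$ spans $L$. As $B\cap L\subseteq\{v\}$, the set $L$ lies in the parallel class of $v$. Each $B_i$ has weight one and so meets $L$. The class of $v$ therefore has exactly $\rho^*$ elements.
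\end{proof}

\section{Cyclic obstructions}

We now give a condition on one game that excludes stable sets for an open set of nearby games. From here on, the indices $j$ and $m$ are taken modulo three.

\begin{definition}\label{def:obs}
A \emph{cyclic obstruction} in a game $\Gamma$ consists of sets $Z_j\subseteq X(\Gamma)$, nonempty coalitions $A_j\subsetneq N$ and imputations $y^j$, for $j=1,2,3$, with the following properties.
\begin{enumerate}
\item[(O1)] If $x\in Z_j$ and $x'\in Z_{j+1}$, then $x_i>x'_i$ for all $i\in A_j$.
\item[(O2)] $y^j_i>\gamma(\{i\})$ for all $i\in N$, and $y^j(A_j)<\gamma(A_j)$.
\item[(O3)] Let $x\in R(\Gamma)$ and $\emptyset\neq S\subsetneq N$. Suppose that $x(S)\leq\gamma(S)$ and $x_i\geq y^j_i$ for all $i\in S$. Then there is $m\in\{j-1,j\}$ such that $x\in Z_m$, and either $S=A_m$ or $x(A_m)<\gamma(A_m)$.
\end{enumerate}
\end{definition}

For $\delta>0$, let $\mathcal O_\delta(\Gamma)$ be the set of games $(N,\gamma')$ such that
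\[
0<\gamma'(N)-\gamma(N)<\delta,\qquad
|\gamma'(S)-\gamma(S)|<\delta\,\bigl(\gamma'(N)-\gamma(N)\bigr)\quad(\emptyset\neq S\subsetneq N).
\]
This set is nonempty and open. The first lemma shows that domination by the core persists in it.

\begin{lemma}\label{lem:limit}
Let $\Gamma_k=(N,\gamma_k)\in\mathcal O_{1/k}(\Gamma)$ for an infinite set of integers $k$. Suppose that $x^k$ belongs to a stable set of $\Gamma_k$ and that $x^k\to x$. Then $x\in R(\Gamma)$.
\end{lemma}

\begin{proof}
Clearly $x\in X(\Gamma)$. Suppose that $z\in\mathcal C(\Gamma)$ dominates $x$ via $S$. Then $S\neq N$ and $z(S)=\gamma(S)$. After passing to a minimal nonempty subset with this equality, we may assume that $z(F)>\gamma(F)$ for $\emptyset\neq F\subsetneq S$.

Put $d_k=\gamma_k(N)-\gamma(N)$ and $e_k=\gamma_k(S)-\gamma(S)$, so that $|e_k|<d_k/k$. Define
\[
z^k_i=z_i+\frac{e_k}{|S|}\quad(i\in S),\qquad
z^k_i=z_i+\frac{d_k-e_k}{|N\setminus S|}\quad(i\notin S).
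\]
Then $z^k\to z$, $z^k(S)=\gamma_k(S)$ and $z^k(N)=\gamma_k(N)$. For large $k$, every nonempty $F\subsetneq S$ has $z^k(F)>\gamma_k(F)$. If $F\subsetneq N$ is not contained in $S$ and $k\geq2n+1$, then
\[
z^k(F)\geq\gamma(F)-\frac{d_k}{k}+\frac{d_k}{n}\Bigl(1-\frac1k\Bigr)
\geq\gamma(F)+\frac{d_k}{k}\geq\gamma_k(F).
\]
So for large $k$ the vector $z^k$ lies in $\mathcal C(\Gamma_k)$, and hence in every stable set of $\Gamma_k$. It also dominates $x^k$ via $S$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:criterion}
If $\Gamma$ has a cyclic obstruction, then there is $\delta>0$ such that no game in $\mathcal O_\delta(\Gamma)$ has a stable set.
\end{theorem}

\begin{proof}
Otherwise, for every $k$ some $\Gamma_k=(N,\gamma_k)\in\mathcal O_{1/k}(\Gamma)$ has a stable set $V_k$. Put
\[
y^{j,k}=y^j+\frac{\gamma_k(N)-\gamma(N)}{n}\,\chi^N .
\]
By (O2), for large $k$ this is an imputation of $\Gamma_k$ with $y^{j,k}(A_j)<\gamma_k(A_j)$. There are then $x^{j,k}\in V_k$ and $\emptyset\neq S_{j,k}\subsetneq N$ such that
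\[
x^{j,k}(S_{j,k})\leq\gamma_k(S_{j,k}),\qquad x^{j,k}_i\geq y^{j,k}_i\quad\forall i\in S_{j,k}.
\]
Indeed, if $y^{j,k}\in V_k$, take $x^{j,k}=y^{j,k}$ and $S_{j,k}=A_j$. Otherwise take a member of $V_k$ that dominates $y^{j,k}$.

The vectors $x^{j,k}$ are bounded. Pass to a subsequence along which, for each $j$, the coalition $S_{j,k}=S_j$ is constant and $x^{j,k}\to x^j$. By Lemma~\ref{lem:limit}, $x^j\in R(\Gamma)$. Thus (O3) applies to $x^j$ and $S_j$, and gives $m(j)\in\{j-1,j\}$ with $x^j\in Z_{m(j)}$. In either alternative of (O3),
\begin{equation}\label{eq:effective}
x^{j,k}(A_{m(j)})\leq\gamma_k(A_{m(j)})\qquad\text{for all large }k.
\end{equation}
The three sets $\{j-1,j\}$ have no common element, so $m(1),m(2),m(3)$ are not all equal. Hence $m(j')=m(j)+1$ for some $j$ and $j'$. By (O1), $x^j$ exceeds $x^{j'}$ on $A_{m(j)}$. Together with~\eqref{eq:effective}, this shows that $x^{j,k}$ dominates $x^{j',k}$ in $\Gamma_k$ for large $k$. Both belong to $V_k$, a contradiction.
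\end{proof}

\section{A game with a cyclic obstruction}

In this section, we construct a totally balanced game with a cyclic obstruction. Every imputation that the core fails to dominate will be described, up to a small error, by two points of a simplex. The three regions $Z_j$ will correspond to three vertices of this simplex.

\subsection{The game}

Fix $\kappa=1/50000$ and $\sigma=5\kappa=10^{-4}$. Let
\[
\Delta=\{\lambda=(t,u_1,u_2,u_3)\geq0:t+u_1+u_2+u_3=1\}.
\]
Consider the ten linear functions
\[
f_j=t-u_j,\qquad g_j=u_j+3u_{j+2}+102\,t,\qquad h_j=u_j-2t\quad(j=1,2,3),\qquad c=\kappa t .
\]
These functions and their negatives form the set $T$ of twenty \emph{types}. The set
\[
D=\{p\in\mathbb R^T:\text{there is }\lambda\in\Delta\text{ with }p_\varphi\geq\varphi(\lambda)\ \forall\varphi\in T\}
\]
is a rational polyhedron, closed under increasing coordinates. Fix a description of $D$ by finitely many inequalities $b\cdot p\geq\beta$ with nonzero, nonnegative integer vectors $b$. Let $K$ be the largest entry of these vectors, and put $n_0=40K+5$.

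Let $n\geq n_0$. The players are as follows.
\begin{itemize}
\item There are two \emph{sides} $\ell=1,2$. Each side has $K$ \emph{regular} players of every type and one \emph{extra} player of type $c$.
\item There are three \emph{guards} $a_1,a_2,a_3$.
\item There are $n-n_0$ \emph{idle} players.
\end{itemize}
We list the \emph{basic coalitions} $F$ and their worths $w_F$. A set may occur more than once in the list.
\begin{enumerate}
\item[(B1)] Every singleton. Its worth is $\min_\Delta\varphi$ for a player of type $\varphi$, and zero for a guard or an idle player.
\item[(B2)] Every pair of players of opposite types $\varphi,-\varphi$ on the same side, with worth zero.
\item[(B3)] For each side and each inequality $b\cdot p\geq\beta$ describing $D$, one set of regular players of that side with exactly $b_\varphi$ members of each type $\varphi$. Its worth is $\beta$.
\item[(B4)] For each $j$, one set $F_j$ consisting of $a_j$ and one regular player of type $f_j$ from each side. Its worth is zero.
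\item[(B5)] For each $j$, one set $A_j$ consisting of one regular player of type $g_j$ and one of type $h_j$ from each side. Its worth is $9/2$.
\end{enumerate}
Let $U=\{x\in\mathbb R^N:x(F)\geq w_F\text{ for all basic }F\}$, and define $\Gamma=(N,\gamma)$ by
\[
\gamma(S)=\min_{x\in U}x(S)\quad(S\subsetneq N),\qquad\gamma(N)=\sigma .
\]
On proper coalitions this is the totally balanced cover construction of~\cite{SS69}. We have $\gamma(F)\geq w_F$ for every basic $F$, and $\mathcal C(\Gamma)=\{x\in U:x(N)=\sigma\}$. By linear programming duality, for each $S\subsetneq N$ there are multipliers $\nu_F\geq0$ with $\sum_F\nu_F\chi^F=\chi^S$ and
\begin{equation}\label{eq:dual}
x(S)-\gamma(S)=\sum_F\nu_F\bigl(x(F)-w_F\bigr)\qquad\forall x\in\mathbb R^N .
\end{equation}

For a pair $\lambda^1,\lambda^2\in\Delta$, write
\[
\tau=t^1+t^2,\qquad\pi_j=u^1_j+u^2_j,\qquad\text{so that}\qquad\tau+\pi_1+\pi_2+\pi_3=2 .
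\]
A \emph{standard vector} for this pair pays $\varphi(\lambda^\ell)$ to every player of type $\varphi$ on side $\ell$, and zero to the idle players. The payoffs of the regular players cancel, so the two sides receive $\kappa\tau$ in total. The remainder $\sigma-\kappa\tau\geq3\kappa$ is divided among the guards in any nonnegative way. Thus a smaller $\tau$ leaves more for the guards.

A standard vector $z$ satisfies $z(N)=\sigma$ and the inequalities of (B1)--(B3). Moreover,
\begin{equation}\label{eq:standard}
z(F_j)=z_{a_j}+\tau-\pi_j,\qquad z(A_j)=2\pi_j+3\pi_{j+2}+100\tau .
\end{equation}
Hence it belongs to the core whenever
\begin{equation}\label{eq:incore}
\tau\geq1/2\qquad\text{and}\qquad z_{a_j}+\tau\geq\pi_j\quad(j=1,2,3).
\end{equation}

\begin{lemma}\label{lem:core}
For each side and each $\lambda\in\Delta$, some core imputation pays $\varphi(\lambda)$ to every player of type $\varphi$ on that side, for all $\varphi\in T$. The game $\Gamma$ is totally balanced, and the values $\gamma(\{i\})$ are the worths in \textup{(B1)}.
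\end{lemma}

\begin{proof}
Use $\lambda$ on the given side and $(1,0,0,0)$ on the other. Then $\tau\geq1\geq\pi_j$, so~\eqref{eq:incore} holds for every division among the guards. This proves the first assertion. It also shows that each worth in (B1) is the payoff of that player in some core imputation, which gives the last assertion. Finally, for $S\subsetneq N$, a minimizer of $x(S)$ over $U$ restricts to a core imputation of the subgame on $S$.
\end{proof}

\subsection{The imputations not dominated by the core}

The first lemma shows that members of $R(\Gamma)$ are close to standard vectors. Its middle step adapts the argument that large cores are stable~\cite{Shar82}.

\begin{lemma}\label{lem:locate}
Let $x\in R(\Gamma)$, and let $s$ be the total payoff of the two sides. Then $0\leq s\leq\sigma-\sum_jx_{a_j}$. There are $\lambda^1,\lambda^2\in\Delta$ such that $\kappa\tau\leq6s$ and
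\[
|x_i-\varphi(\lambda^\ell)|\leq2s
\]
for every regular player $i$ of type $\varphi$ on side $\ell$.
\end{lemma}

\begin{proof}
Let $\{i,i'\}$ be a pair in (B2), with types $\varphi$ and $-\varphi$. Suppose that $x_i+x_{i'}<0$. Then $\min_\Delta\varphi\leq x_i<-x_{i'}\leq\max_\Delta\varphi$, so $x_i<\varphi(\lambda)<-x_{i'}$ for some $\lambda\in\Delta$. The core imputation given by Lemma~\ref{lem:core} dominates $x$ via $\{i,i'\}$, a contradiction. Thus every pair in (B2) has a nonnegative total.

The regular players can be partitioned into such pairs, with any one regular pair prescribed. The extra players, guards and idle players have nonnegative payoffs. This gives the bounds on $s$. It also shows that each regular pair and each extra player receives at most $s$.

Fix a side, and let $p_\varphi$ be the least payoff of a regular player of type $\varphi$ on it. Every such player $i$ satisfies
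\begin{equation}\label{eq:spread}
p_\varphi\leq x_i\leq s-p_{-\varphi}\leq s+p_\varphi .
\end{equation}
Let $\varepsilon$ be the least real number with $p+\varepsilon\mathbf 1\in D$. Choose $\lambda\in\Delta$ with $\varphi(\lambda)\leq p_\varphi+\varepsilon$ for all $\varphi$. Some inequality $b\cdot p\geq\beta$ of the description is tight at $p+\varepsilon\mathbf 1$, and it holds at $(\varphi(\lambda))_{\varphi\in T}$. Hence $\varphi(\lambda)=p_\varphi+\varepsilon$ whenever $b_\varphi>0$.

Consider the core imputation that Lemma~\ref{lem:core} gives for this side and $\lambda$. It pays exactly $\beta$ to the corresponding coalition in (B3). If $\varepsilon>s$, then by~\eqref{eq:spread} it dominates $x$ via this coalition. So $\varepsilon\leq s$, that is, $p_\varphi\geq\varphi(\lambda)-s$ for all $\varphi$. Using this for $\varphi$ and $-\varphi$ in~\eqref{eq:spread} yields
\[
\varphi(\lambda)-s\leq x_i\leq\varphi(\lambda)+2s .
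\]

Finally, pair the extra player of this side with a regular player of type $-c$. Their total is nonnegative and at most $s+(-\kappa t+2s)$. Hence $\kappa t\leq3s$. Adding over both sides gives $\kappa\tau\leq6s$.
\end{proof}

The next lemma shows that a violated coalition $F_j$ needs a well paid guard.

\begin{lemma}\label{lem:guard}
If $x\in R(\Gamma)$ and $x(F_j)<0$, then $x_{a_j}\geq3\kappa$.
\end{lemma}

\begin{proof}
Suppose that $x_{a_j}<3\kappa$. Strictly increase the payoffs of the three members of $F_j$ to numbers with sum zero. Call them $\alpha$ for the guard and $v^1,v^2$ for the two sides, and choose them so that $\alpha<3\kappa$. Since $\min_\Delta f_j=-1$, we have $v^1,v^2>-1$. Since $v^1+v^2=-\alpha<0$, we also have $v^1,v^2<1$.

Define $\lambda^\ell\in\Delta$ by $t^\ell=(1+v^\ell)/2$ and $u^\ell_j=(1-v^\ell)/2$. Then $f_j(\lambda^\ell)=v^\ell$, $\tau=1-\alpha/2$, and $\pi_m=0$ for $m\neq j$. Let $z$ be a standard vector for this pair with $z_{a_j}=\alpha$. It has $z(F_j)=0$ and satisfies~\eqref{eq:incore}. So $z$ is a core imputation that dominates $x$ via $F_j$, a contradiction.
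\end{proof}

A pair $(\lambda^1,\lambda^2)$ \emph{represents} an imputation $x$ if $|x_i-\varphi(\lambda^\ell)|\leq2\sigma$ for every regular player $i$ of type $\varphi$ on side $\ell$. In that case,
\begin{equation}\label{eq:action}
\bigl|x(A_j)-(2\pi_j+3\pi_{j+2}+100\tau)\bigr|\leq8\sigma\qquad(j=1,2,3).
\end{equation}
The pair has \emph{label} $j$ if $\pi_m\leq\tau+4\sigma$ for both $m\neq j$. A pair may have several labels. Label $j$ implies
\begin{equation}\label{eq:label}
\pi_j\geq2-3\tau-8\sigma .
\end{equation}

\begin{lemma}\label{lem:label}
Let $x\in R(\Gamma)$. The pair given by Lemma~\ref{lem:locate} represents $x$. It has label $j$ for any $j$ that maximizes $x_{a_j}$.
\end{lemma}

\begin{proof}
The pair represents $x$ because $s\leq\sigma$. The guards receive at most $5\kappa$ in total, so $x_{a_m}<3\kappa$ for $m\neq j$. By Lemma~\ref{lem:guard},
\[
0\leq x(F_m)\leq x_{a_m}+\tau-\pi_m+4s .
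\]
Since $x_{a_m}+s\leq\sigma$, this gives $\pi_m\leq\tau+4\sigma$.
\end{proof}

\subsection{The obstruction}

Let $Z_j$ be the set of imputations represented by a pair with label $j$ and $\tau\leq1/180$. Let $Z_j^0\subseteq Z_j$ be defined in the same way with $\tau\leq1/250$.

\begin{lemma}\label{lem:regions}
The sets $Z_j$ and coalitions $A_j$ satisfy \textup{(O1)}. Every $x\in Z_j^0$ has $x(A_j)<9/2$.
\end{lemma}

\begin{proof}
Let $x\in Z_j$. By~\eqref{eq:label}, $u_j^\ell\geq\pi_j-1\geq1-3\tau-8\sigma$ on both sides. Hence $g_j\geq h_j\geq1-5\tau-8\sigma$, and every member of $A_j$ receives at least $1-5/180-10\sigma>0.97$.

Let $x'\in Z_{j+1}$. Its pair has $\pi_j,\pi_{j+2}\leq1/180+4\sigma<0.006$. Hence $h_j\leq g_j\leq0.024+102/180$ on both sides, and every member of $A_j$ receives less than $0.6$. This proves (O1).

For $x\in Z^0_j$, inequality~\eqref{eq:action} gives
\[
x(A_j)\leq4+3(\tau+4\sigma)+100\tau+8\sigma\leq4+\frac{103}{250}+20\sigma<\frac92 .\qedhere
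\]
\end{proof}

We next define $y^j$. Start from the standard vector with $u^1_j=u^2_j=1$ that gives $\sigma$ to $a_j$. Take $\eta=\kappa/1500$ from $a_j$ and divide it equally among all other players. By~\eqref{eq:standard}, the starting vector gives zero to $F_m$ for $m\neq j$, six to $A_{j+1}$, and four to $A_j$. Consequently
\begin{equation}\label{eq:strict}
y^j(F)>w_F\qquad\text{for every basic }F\notin\{F_j,A_j,A_{j-1}\},
\end{equation}
and $y^j(A_j)\leq4+\eta<9/2$. With Lemma~\ref{lem:core}, this shows that $y^j$ is an imputation satisfying (O2).

\begin{lemma}\label{lem:basic}
Let $x\in R(\Gamma)$, and let $F$ be a basic coalition with $x(F)\leq w_F$ and $x_i\geq y^j_i$ for all $i\in F$. Then $x\in Z^0_j$, or else $F=A_{j-1}$ and $x\in Z_{j-1}$.
\end{lemma}

\begin{proof}
Represent $x$ by the pair of Lemma~\ref{lem:locate}. By~\eqref{eq:strict}, there are three cases.

\emph{Case $F=F_j$.} Here $x_{a_j}\geq\sigma-\eta$. The pair has label $j$ by Lemma~\ref{lem:label}. Also $s\leq\eta$, so $\tau\leq6\eta/\kappa=1/250$. Hence $x\in Z_j^0$.

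\emph{Case $F=A_j$.} Both members of type $h_j$ receive at least one. Thus $u^\ell_j\geq h_j(\lambda^\ell)\geq1-2\sigma$ on both sides. It follows that $\tau\leq4\sigma$ and $\pi_m\leq4\sigma$ for $m\neq j$. Hence $x\in Z^0_j$.

\emph{Case $F=A_{j-1}$.} By~\eqref{eq:action},
\begin{equation}\label{eq:third}
2\pi_{j-1}+3\pi_{j+1}+100\tau\leq9/2+8\sigma .
\end{equation}
The pair has at least one label by Lemma~\ref{lem:label}.
\begin{itemize}
\item Label $j+1$ is impossible, since by~\eqref{eq:label} the left side of~\eqref{eq:third} would be at least $6-24\sigma$.
\item For label $j-1$, inequalities~\eqref{eq:label} and~\eqref{eq:third} give $94\tau\leq1/2+24\sigma$. Thus $\tau<1/180$ and $x\in Z_{j-1}$.
\item For label $j$, note that both members of type $h_{j-1}$ have nonnegative payoffs under $y^j$, and hence under $x$. Therefore $2\tau\leq\pi_{j-1}+4\sigma\leq\tau+8\sigma$. Thus $\tau\leq8\sigma$ and $x\in Z^0_j$.\qedhere
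\end{itemize}
\end{proof}

\begin{theorem}\label{thm:construction}
For every $n\geq n_0$, the game $\Gamma$ is totally balanced and has a cyclic obstruction.
\end{theorem}

\begin{proof}
Only (O3) remains to be checked. Let $x$ and $S$ be as in (O3). If $x\in Z_j^0$, then $x(A_j)<9/2\leq\gamma(A_j)$ by Lemma~\ref{lem:regions}, and we take $m=j$.

Suppose that $x\notin Z^0_j$. By Lemma~\ref{lem:basic}, every basic $F\subseteq S$ other than $A_{j-1}$ has $x(F)>w_F$. The sum in~\eqref{eq:dual} is nonpositive, and its multipliers are not all zero. Hence $A_{j-1}\subseteq S$ and $x(A_{j-1})\leq9/2$. Lemma~\ref{lem:basic} now gives $x\in Z_{j-1}$.

If $S\neq A_{j-1}$, some other basic coalition has a positive multiplier and contributes a positive term to~\eqref{eq:dual}. In that case $x(A_{j-1})<9/2\leq\gamma(A_{j-1})$. So we may take $m=j-1$.
\end{proof}

\section{Games without stable sets}

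Combining Theorems~\ref{thm:criterion} and~\ref{thm:construction}, we obtain the main result.

\begin{theorem}\label{thm:main}
For every $n\geq n_0$, there is a nonempty open set $\mathcal O\subseteq\mathbb R^{2^n-1}$ of $n$ player games such that every game in $\mathcal O$ is totally balanced, has a full dimensional core, and has no stable set.
\end{theorem}

\begin{proof}
Let $\Gamma$ be the game of Theorem~\ref{thm:construction}, and take $\delta$ from Theorem~\ref{thm:criterion}. We may assume that $\delta<1/n$. No game in $\mathcal O_\delta(\Gamma)$ has a stable set.

Let $\gamma'\in\mathcal O_\delta(\Gamma)$, $d=\gamma'(N)-\gamma(N)$ and $z\in\mathcal C(\Gamma)$. The vector $z+(d/n)\chi^N$ has total $\gamma'(N)$. It gives each nonempty proper coalition $S$ at least $\gamma(S)+d/n>\gamma'(S)$. Thus the core of $\gamma'$ is full dimensional.

Raising $\gamma(N)$ by $\delta/2$ gives a totally balanced game in $\mathcal O_\delta(\Gamma)$. The cone of totally balanced games is convex and has a nonempty interior. Hence the open set $\mathcal O_\delta(\Gamma)$ meets this interior. Let $\mathcal O$ be their intersection.
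\end{proof}

In particular, for $n\geq n_0$ the games without a stable set have positive Lebesgue measure in the totally balanced cone, and so also in the superadditive cone. Every class of games that is dense in either cone contains a counterexample. For matroid packing games we obtain the following statement.

\begin{corollary}\label{cor:path}
For every $n\geq n_0$, there are a positive integer matrix $\mu$ with $n$ columns and a number $\varepsilon>0$ with the following property. Let $L$ be a positive integer, and let $\mu'$ be a positive integer matrix with
\[
|\mu'_q(i)-L\mu_q(i)|\leq\varepsilon L\qquad\text{for all }q\text{ and }i.
\]
Then the network strength game $\gamma_{\mu'}$ on a path with parallel edges has a full dimensional core and no stable set.
\end{corollary}

\begin{proof}
Choose a rational game in $\mathcal O$. After translating $\mathcal O$ by a rational additive game, we may assume that the singleton values of this game are positive. By Lemma~\ref{lem:KZ}, after scaling $\mathcal O$ we have $\gamma_\mu\in\mathcal O$ for some positive integer matrix $\mu$. For every $S$,
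\[
|\gamma_{\mu'}(S)/L-\gamma_\mu(S)|\leq n\varepsilon .
\]
Since $\mathcal O$ is open, it contains $\gamma_{\mu'}/L$ when $\varepsilon$ is small enough.
\end{proof}

\section{Conclusion}

Stable sets can fail to exist on an open set of games, even when every subgame has a nonempty core and the core of the game has full dimension. The failure occurs already for packing spanning trees in a path with parallel edges, and it survives all small relative changes in the ownership of the edges.

Three questions remain. Our number $n_0$ is large, and we have not tried to minimize it. Our examples use players who own several elements. With one element per player, Theorem~\ref{thm:core} decides when the core is stable, but we do not know whether some stable set always exists. Finally, our proof uses the core to confine all stable sets, so it says nothing about constant sum games, the original setting of~\cite{vNM44}.

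\end{document}
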